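\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\title[Ballistic spreading and critical mass]{Ballistic spreading and critical mass for degenerate compressible Navier-Stokes equations with large data and far field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large-time behavior of a finite mass of gas in $\R^d$ with pressure $A\rho^\gamma$ and viscosities proportional to $\rho^\delta$, $1-\frac1d<\delta\le1$. The question is whether the gas spreads linearly in time or is brought to rest by viscosity. For $d\ge2$ and $\gamma<\gamma_c=2\delta-1+\frac2d$, we prove that every weak solution spreads linearly, with no smallness or symmetry assumption. The exponent is sharp: at $\gamma=\gamma_c$ the conclusion holds for large mass and fails for small mass. The two-dimensional viscous shallow water system is exactly critical. Its critical mass is $M_c=\pi\nu^2/g$ for rotationally symmetric dissipative flows, where $\nu$ measures the bulk viscosity, and lies between $M_c$ and $\frac85M_c$ for general dissipative flows. Moreover, no portion of the fluid heavier than $\frac94M_c$ can have a common asymptotic velocity. For the one-dimensional regular solutions of Cao, Li and Zhu, we show under a mild condition on the initial velocity that the velocity does not decay if $\gamma<2\delta+1$, even when the momentum vanishes. If $\gamma>2\delta+1$, we give explicit conditions, allowing any mass, under which the energy tends to zero and the density obeys a universal decay law.
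\end{abstract}

\subjclass[2020]{35Q30, 35B40, 35C06, 76N10.}
\keywords{Degenerate compressible Navier-Stokes equations, Shallow water, Far field vacuum, Large data, Large-time behavior, Critical mass.}
\maketitle

\section{Introduction}

The density $\rho\ge0$ and the velocity $u\in\R^d$ of an isentropic gas with density-dependent viscosity satisfy
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\[3pt]
(\rho u)_t+\diver(\rho u\otimes u)+A\nabla\rho^\gamma=\diver\big(\rho^\delta\,\bS(\nabla u)\big)
\end{cases}
\end{equation}
for $t\ge0$ and $x\in\R^d$, where $A>0$ and $\gamma>1$. Writing $G^s$ and $G^a$ for the symmetric and antisymmetric parts of a matrix $G$, we take
\begin{equation}\label{stress}
\bS(G)=2\alpha G^s+2\alpha'G^a+\beta(\tr G)\mathbb I_d,\qquad \alpha>0,\quad \alpha'\ge0,\quad \nu:=2\alpha+d\beta>0.
\end{equation}
The Newtonian stress corresponds to $\alpha'=0$, and the stress $2\alpha\rho^\delta\nabla u$ to $\alpha'=\alpha$, $\beta=0$. We have
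\begin{equation}\label{Sprop}
\bS(\mathbb I_d)=\nu\mathbb I_d,\qquad \bS(G):\mathbb I_d=\nu\tr G,\qquad |G^s|^2+|\bS(G)|^2\le C\,\bS(G):G.
\end{equation}
For $d=\gamma=2$, $\delta=1$ and $A=g/2$, \eqref{ns} is the viscous shallow water system. The stress derived by Gerbeau-Perthame \cite{gp} and Marche \cite{mar} has $\alpha'=0$ and $\beta=2\alpha$.

We consider flows of finite mass, so that vacuum is present in the far field. We write $|f|_p=\|f\|_{L^p(\R^d)}$, $\int f=\int_{\R^d}f$, and
\begin{equation*}
M=\int\rho\dd x,\qquad E(t)=\int\Big(\frac12\rho|u|^2+\frac{A\rho^\gamma}{\gamma-1}\Big)\dd x,\qquad \ell(t)=\Big(\int\rho|x|^2\dd x\Big)^{\frac12}
\end{equation*}
for the mass, the energy and the size of the gas. Throughout,
\begin{equation}\label{param}
1-\frac1d<\delta\le1,\qquad m=1-d(1-\delta)\in(0,1],\qquad a=\frac1{1+m},\qquad \gamma_c=2\delta-1+\frac2d.
\end{equation}

Global solutions with large data and finite mass are now known in several settings. Using the entropy of Bresch-Desjardins \cite{bd}, Li-Xin \cite{lx} constructed weak solutions in $\R^2$ and $\R^3$; see also Vasseur-Yu \cite{vy} for the periodic case. Cao-Li-Zhu \cite{clz} obtained global regular solutions on the line. Chen-Zhang-Zhu \cite{czz} obtained spherically symmetric regular solutions in $\R^2$ and $\R^3$, including those of the shallow water system.

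Much less is known about these solutions as $t\to\infty$. It is shown in \cite{clz} that $|u(t)|_\infty$ cannot tend to zero if the total momentum is nonzero. This reflects only the motion of the center of mass, and says nothing about the motion of the gas relative to it. An ideal gas spreads at a linear rate, see Sideris \cite{sid}. A pressureless gas with degenerate viscosity can instead spread at the slower rate of a porous medium or fast diffusion equation, see Haspot \cite{has} and Haspot-Zatorska \cite{hz}. When both pressure and viscosity are present, linear expansion has been proved near special expanding flows of the free boundary problem, for instance by Hu-Xin-Yuan \cite{hxy} and Liu \cite{liu}. For large data and $\delta=1$, Carles-Carrapatoso-Hillairet \cite{cch} proved, under a decay assumption on a rescaled energy, that the density converges to some profile on the scale $|x|\sim t$. As far as we know, it has remained undecided when this profile can be a single Dirac mass, that is, when viscosity can stop the linear expansion.

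In this paper we show that the answer is governed by the exponent $\gamma_c$ and, at $\gamma=\gamma_c$, by the mass. By Galilean invariance, we always state results in the frame where $\int\rho u\dd x=0$.

\subsection{The critical exponent in several dimensions}

Let $h(\rho)=\rho\ln\rho$ if $\delta=1$, and $h(\rho)=\rho^\delta/(\delta-1)$ if $\delta<1$.

\begin{mydef}\label{def1}
Let $d\ge2$. The pair $(\rho,u)$ is a weak solution of \eqref{ns} on $[0,\infty)\times\R^d$ if:
\begin{enumerate}[\rm(1)]
\item $\rho\ge0$ is weakly continuous in time and has constant mass $M\in(0,\infty)$, $\ell(0)<\infty$, $E\in L^\infty(0,\infty)$, and $\nabla\rho^{\delta-\frac12}\in L^\infty_{loc}([0,\infty);L^2)$;
\item there is a matrix field in $L^2_{loc}([0,\infty);L^2)$, denoted by $\rho^{\frac\delta2}\nabla u$, such that \eqref{ns} and the identity $\nabla(\rho^\delta u)=\rho^\delta\nabla u+u\otimes\nabla\rho^\delta$ hold in distributions;
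\item $h(\rho)_t+\diver(h(\rho)u)+\rho^\delta\diver u=0$ in distributions.
\end{enumerate}
It is called dissipative if $E'+\int\rho^\delta\bS(\nabla u):\nabla u\dd x\le0$ in $\mathcal D'(0,\infty)$. It is called ballistic if $\liminf_{t\to\infty}\ell(t)/t>0$.
\end{mydef}

\begin{rk}
For $\delta=1$, conditions {\rm(1)} and {\rm(2)} make $\rho_t$, $\nabla\rho$ and $\nabla(\rho u)$ locally integrable, and {\rm(3)} follows from the chain rule. The solutions constructed in \cite{lx} with $\delta=1$ and $\ell(0)<\infty$ are weak solutions in this sense, the field $\sqrt\rho\nabla u$ being the weak limit of its approximations. The regular solutions of \cite{czz} with $\ell(0)<\infty$ are dissipative. Since $|\ell'|\le|\sqrt\rho u|_2\le\sqrt M|u|_\infty$, neither the kinetic energy nor $|u|_\infty$ tends to zero for a ballistic solution.
\end{rk}

Our first theorem requires neither symmetry nor the energy inequality.

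\begin{thm}\label{th1}
Let $d\ge2$, and assume \eqref{stress} and \eqref{param}.
\begin{enumerate}[\rm(1)]
\item Every weak solution is either ballistic or satisfies $\ell(t)\le C(t\ln t)^a$ for $t\ge2$.
\item If $1<\gamma<\gamma_c$, every weak solution is ballistic.
\item If $\gamma=\gamma_c$, there is $M^*<\infty$, depending only on $(d,\delta,A,\nu)$, such that every weak solution with $M>M^*$ is ballistic. For every sufficiently small $M>0$ there is a smooth dissipative solution of mass $M$ with $\rho>0$ and $\ell(t)=\ell(0)(1+t)^a$.
\end{enumerate}
\end{thm}

\subsection{The critical mass of the shallow water system}

For $d=2$ and $\delta=1$ one has $\gamma_c=2$, so the shallow water system is critical. Set
\begin{equation}\label{Mc}
M_c=\frac{\pi\nu^2}{2A}=\frac{\pi\nu^2}{g}.
\end{equation}
In this case Theorem \ref{th1} holds with $M^*=\frac94M_c$. For dissipative solutions one can say more.

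\begin{thm}\label{th2}
Let $d=\gamma=2$ and $\delta=1$, and let $(\rho,u)$ be a dissipative weak solution.
\begin{enumerate}[\rm(1)]
\item The measures $t^2\rho(t,tV)\dd V$ converge to a measure $\mu$ of mass $M$, at the rate $t^{-\frac12}$ in the quadratic Wasserstein distance. Every atom of $\mu$ has mass at most $\frac94M_c$.
\item If $M>\frac85M_c$, the solution is ballistic.
\item If $M>M_c$, the solution is ballistic in each of the following cases:
\begin{enumerate}[\rm(a)]
\item it is invariant under rotations about the origin (swirl is allowed);
\item $\alpha'>0$ and $\sup_{t\ge1}t\big(|\rho(t)|_\infty+|\nabla u(t)|_\infty\big)<\infty$.
\end{enumerate}
\end{enumerate}
Conversely, for every $M\in(0,M_c]$ there is a rotationally invariant dissipative solution of mass $M$ which obeys the bounds in {\rm(b)} and has $\ell(t)=\ell(0)\sqrt{1+t}$. It is smooth if $M<M_c$.
\end{thm}

\begin{rk}
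The mechanism is the following. In the variable $x/\sqrt t$, expansion turns the bulk viscosity into a tension, and the pressure $AR^2$ of the rescaled density $R$ becomes $AR^2-\frac\nu2R$. Inertia becomes a repulsive force. The tension cannot exceed $\nu^2/(16A)$, and $M_c$ is $8\pi$ times this number.

We do not prove that $M_c$ is the exact threshold for all dissipative solutions. Outside cases {\rm(a)} and {\rm(b)}, the range $M_c<M\le\frac85M_c$ remains open. Nor do we address the regularity of non-symmetric solutions, or verify the differential energy inequality for the solutions of \cite{lx}.
\end{rk}

\subsection{The asymptotic behavior of $u$ in one dimension}

Let $d=1$, so that $0<\delta\le1$, the viscous term is $\nu(\rho^\delta u_x)_x$, and $\gamma_c=2\delta+1$. By a regular solution we mean a global solution, classical for $t>0$, such that
\[
0<\rho\in C([0,\infty);L^1),\qquad (\rho^{\gamma-1},u)\in C([0,\infty);H^2),
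\]
which conserves mass and momentum and satisfies the energy equality. By \cite[Theorems 1.1 and 1.2]{clz}, such a solution exists if $0<\rho_0\in L^1$, $(\rho_0^{\gamma-1},u_0)\in H^2$, $\rho_0^{\delta-2}\rho_0'\in H^1$, and either $\delta=1$ and $\gamma>\frac32$, or $\delta<1$, $\gamma\ge\delta+\frac12$ and $\rho_0^{\frac{\delta-1}2}u_0',\ \rho_0^{\delta-1}u_0''\in L^2$.

For $s\in(0,M)$ let $X(t,s)$ be the particle path defined by $\int_{-\infty}^{X(t,s)}\rho(t,x)\dd x=s$. Put $\bar\rho=|\rho_0|_\infty$ and
\begin{equation}\label{eps}
\omega(s)=\frac{4s(M-s)}{M^2},\qquad \Phi_0(s)=\int_{-\infty}^{X(0,s)}\rho_0u_0\dd x,\qquad \epsilon=\Big(\frac{A(\gamma-\delta)M^2\bar\rho^{\,\gamma-\gamma_c}}{4\nu^2}\Big)^{\frac\delta{1+\delta}}.
\end{equation}

\begin{thm}\label{th3}
Let $(\rho,u)$ be a regular solution with zero momentum. There is a nondecreasing $U\in L^2(0,M)$ such that $u(t,X(t,\cdot))\rightharpoonup U$ in $L^2(0,M)$ and $X(t,\cdot)/t\to U$ a.e.
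\begin{enumerate}[\rm(1)]
\item Assume $\int|x|^\delta\rho_0|u_0|\dd x<\infty$. If $\gamma<\gamma_c$, or if $\gamma=\gamma_c$ and $M$ exceeds a constant depending only on $(\delta,A,\nu)$, then $U\not\equiv0$. In particular, $\liminf_{t\to\infty}|u(t)|_\infty>0$.
\item Let $\gamma\ge\gamma_c$. There is $\epsilon_0=\epsilon_0(\gamma,\delta)\in(0,1)$ with the following property. If $\epsilon\le\epsilon_0$ and, on $(0,M)$,
\begin{equation}\label{data}
-\epsilon\frac\nu\delta\bar\rho^{\,\delta}\omega^{\frac\delta{1+\delta}}<\Phi_0\le0,\qquad \Phi_0+\frac\nu\delta\rho_0^\delta(X(0,\cdot))\ge\epsilon\frac\nu\delta\bar\rho^{\,\delta}\omega^{\frac\gamma{1+\delta}},
\end{equation}
then $U\equiv0$, $E(t)\to0$ and $|\rho(t)|_\infty\le Ct^{-\frac1{\gamma-\delta}}$. If moreover $\gamma>\gamma_c$, then
\begin{equation}\label{law}
\lim_{t\to\infty}t\,\rho(t,X(t,s))^{\gamma-\delta}=\frac\nu{A(\gamma-\delta)}\qquad\text{for every } s\in(0,M).
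\end{equation}
\end{enumerate}
\end{thm}

\begin{rk}
Take $u_0=0$ and $\rho_0(x)=\frac M{2L}(1+x^2/L^2)^{-\frac32}$. Then $\rho_0(X(0,\cdot))=\bar\rho\,\omega^{\frac32}$. Since $\frac{3\delta}2\le\frac{\gamma_c}{1+\delta}$, condition \eqref{data} holds whenever $\gamma\ge\gamma_c$ and $\epsilon\le1$. These data satisfy the hypotheses of \cite{clz} for $\frac56<\delta\le1$. Thus a gas released from rest loses all its energy if $\gamma>\gamma_c$, $M$ is arbitrary and $L$ is large, or if $\gamma=\gamma_c$ and $M$ is small. For $\gamma<\gamma_c$, which includes the Saint-Venant system, this never happens.
\end{rk}

The rest of the paper is organized as follows. In \S2 we prove Theorem \ref{th1}, using a monotone quantity and a time average of the virial identity in similarity variables. In \S3 we prove Theorem \ref{th2}. There we use the pseudo-conformal energy, which goes back to Chemin \cite{che} and Serre \cite{ser} and was applied to viscous flows in \cite{xin,cch}. In \S4 we prove Theorem \ref{th3}, starting from the identity used in \cite{clz} to bound the density. Two standard lemmas are collected in Appendix A. Constants denoted by $C$ may depend on the solution, but not on time.

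\section{The critical exponent}

In this section $d\ge2$ and $(\rho,u)$ is a weak solution. Note that $\delta>\frac12$ and $\delta>\frac d{d+2}$.

\subsection{The virial identity}

\begin{lem}\label{l21}
One has $C^{-1}\le\ell(t)\le C(1+t)$ and $\ell\ell'=\int\rho u\cdot x\dd x$. The momentum equation may be tested with any globally Lipschitz field. The functions $\ell'$ and $H=\int h(\rho)\dd x$ are locally absolutely continuous, and
\begin{equation}\label{vir}
H'=-\int\rho^\delta\diver u\dd x,\qquad (\ell\ell')'=\int\big(\rho|u|^2+dA\rho^\gamma\big)\dd x+\nu H'.
\end{equation}
\end{lem}

\begin{proof}
Test the continuity equation with $\varphi_L=\min\{|x|,L\}^2$. Since $|\nabla\varphi_L|\le2\sqrt{\varphi_L}$, the function $(\int\rho\varphi_L)^{1/2}$ has derivative at most $\sqrt{2E}$. Letting $L\to\infty$ gives the upper bound for $\ell$, and then the formula for $\ell\ell'$. The lower bound follows from Lemma \ref{a1} and the bound on $E$.

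By Lemma \ref{a1}, $\int\rho^\delta$ is locally bounded in time. Hence all fluxes in the momentum equation belong to $L^1_{loc}([0,\infty);L^1)$. Let $\chi_L(x)=\chi(x/L)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on the unit ball $B_1$ and $\chi=0$ outside $B_2$. If $Z$ is Lipschitz, then $\nabla(\chi_LZ)$ is bounded uniformly in $L\ge1$. So $Z$ is an admissible test field, by dominated convergence.

Next, test Definition \ref{def1}(3) with $\chi_L$. The flux term is at most
\[
CL^{-1}|\sqrt\rho u|_2\Big(\int_{B_{2L}}\frac{h(\rho)^2}\rho\dd x\Big)^{\frac12}.
\]
If $\delta<1$, H\"older's inequality bounds this by $CL^{-m}$. If $\delta=1$, the inequality $\rho\ln^2\rho\le C(\rho^\gamma+\rho^{1-1/d})$ bounds it by $CL^{-1/2}$. This proves the first identity in \eqref{vir}. The second follows from the choice $Z=x$ and \eqref{Sprop}.
\end{proof}

\subsection{The dichotomy}

\begin{lem}\label{l22}
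If the solution is not ballistic, then for all $t\ge0$,
\begin{equation}\label{slow}
\ell'\le C\ell^{-m}\ln(2+t),\qquad \ell\le C\big((1+t)\ln(2+t)\big)^a.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{a1} there is $c_*>0$ such that $H\ge H_*(\ell)$, where
\[
H_*(\ell)=-\frac{c_*}{1-m}\ell^{1-m}\quad\text{if }\delta<1,\qquad H_*(\ell)=-c_*\ln\ell-C\quad\text{if }\delta=1.
\]
In both cases $H_*'(\ell)=-c_*\ell^{-m}$. Put $H_1=H-H_*(\ell)$. Since $H\le0$ for $\delta<1$, and $H\le C\int\rho^\gamma\le C$ for $\delta=1$, we have
\begin{equation}\label{H1}
0\le H_1\le C\ell^{1-m}\ln(2+t).
\end{equation}
Because $(\ell')^2\le\int\rho|u|^2$, identity \eqref{vir} gives $\ell\ell''\ge\nu H_1'-\nu c_*\ell^{-m}\ell'$. Therefore
\[
Q=\ell'-\frac{\nu H_1}\ell-\frac{\nu c_*}m\ell^{-m}\qquad\text{satisfies}\qquad Q'\ge\frac{\nu H_1}{\ell^2}\,\ell'\ge\frac{\nu H_1}{\ell^2}\,Q.
\]
If $Q(t_0)>0$ for some $t_0$, then $\ell'\ge Q\ge Q(t_0)$ for $t\ge t_0$, and the solution is ballistic. Otherwise $Q\le0$ for all times. Then \eqref{H1} gives the first bound in \eqref{slow}, and the second follows by integration.
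\end{proof}

This proves Theorem \ref{th1}(1).

\subsection{Reformulation}

For $t\ge1$ introduce
\[
\tau=\ln t,\qquad \xi=t^{-a}x,\qquad \rho=t^{-da}R(\tau,\xi),\qquad u=t^{a-1}\big(a\xi+w(\tau,\xi)\big).
\]
Since $a(1+m)=1$ and $\bS(\mathbb I_d)=\nu\mathbb I_d$, the equations become
\begin{equation}\label{sim}
\begin{cases}
R_\tau+\diver(Rw)=0,\qquad h(R)_\tau+\diver(h(R)w)+R^\delta\diver w=0,\\[3pt]
(Rw)_\tau+\diver(Rw\otimes w)+(2a-1)Rw+\nabla\Pi=\diver\big(R^\delta\bS(\nabla w)\big)+a(1-a)R\xi,
\end{cases}
\end{equation}
with the effective pressure
\begin{equation}\label{Pi}
\Pi=Ae^{\sigma\tau}R^\gamma-\nu aR^\delta,\qquad \sigma=da(\gamma_c-\gamma).
\end{equation}
Let $\mathcal I=\int R|\xi|^2\dd\xi$ and $\mathcal H=\int h(R)\dd\xi$, and let a dot denote $\mathrm d/\mathrm d\tau$. Then $\dot{\mathcal I}=2\int Rw\cdot\xi$. Testing with $\xi$ as in Lemma \ref{l21}, we obtain
\begin{equation}\label{vir2}
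\frac{\mathrm d}{\mathrm d\tau}\Big(\frac12\dot{\mathcal I}+\frac{2a-1}2\mathcal I-\nu\mathcal H\Big)=\int\big(R|w|^2+d\,\Pi+a(1-a)R|\xi|^2\big)\dd\xi.
\end{equation}

For $\lambda,B>0$ define
\[
\Gamma(\lambda,B)=\int\sup_{r\ge0}\big(\lambda r+d\nu ar^\delta-dBr^\gamma-a(1-a)|\xi|^2r\big)\dd\xi,\qquad M^*(B)=\inf_{\lambda>0}\frac{\Gamma(\lambda,B)}\lambda.
\]
The integrand is bounded. It has compact support if $\delta=1$, and is $O(|\xi|^{-2\delta/(1-\delta)})$ if $\delta<1$. So $\Gamma$ is finite. The integrand decreases to zero pointwise as $B\to\infty$, hence $M^*(B)\to0$.

\begin{lem}\label{l23}
Suppose that the solution is not ballistic. Then $\gamma\ge\gamma_c$. If $\gamma=\gamma_c$, then $M\le M^*(A)$.
\end{lem}

\begin{proof}
By \eqref{slow} and the relation $1-2a+a(1-m)=0$, both $\mathcal I$ and $\dot{\mathcal I}\le2t^{1-2a}\ell\ell'$ are bounded above by $C(1+\tau)^2$. By Lemma \ref{a1},
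\[
-\mathcal H\le C(1+\mathcal I),\qquad \int R^\delta\dd\xi\le C(1+\mathcal I).
\]
Multiply \eqref{vir2} by $\varepsilon e^{-\varepsilon\tau}$, where $0<\varepsilon<1$, and integrate by parts on $[0,T]$ until no derivative remains under the integral. By the above bounds, the boundary terms at $T$ have nonpositive upper limit as $T\to\infty$. Dropping $R|w|^2$, we find
\[
\varepsilon\int_0^\infty e^{-\varepsilon\tau}\Big(d\int\Pi\dd\xi+a(1-a)\mathcal I\Big)\dd\tau\le C\varepsilon+C\varepsilon^2\int_0^\infty e^{-\varepsilon\tau}\mathcal I\dd\tau.
\]
Fix $\vartheta\in(0,1)$ and put $F=d\int\Pi\dd\xi+\vartheta a(1-a)\mathcal I$. For small $\varepsilon$ the last term is absorbed, so that $\varepsilon\int_0^\infty e^{-\varepsilon\tau}F\dd\tau\le C\varepsilon$. Letting $\varepsilon\to0$ gives $\liminf_{\tau\to\infty}F\le0$.

Suppose that $Ae^{\sigma\tau}\ge B$ for large $\tau$. By the definition of $\Gamma$ and a dilation of $\xi$, we then have $F\ge\lambda M-\vartheta^{-d/2}\Gamma(\lambda,B)$ for large $\tau$. Letting $\vartheta\to1$, we conclude that $M\le M^*(B)$. If $\gamma=\gamma_c$ we take $B=A$. If $\gamma<\gamma_c$ then $\sigma>0$, so every $B$ is allowed, which contradicts $M>0$.
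\end{proof}

For the shallow water system, $a=\frac12$ and
\begin{equation}\label{94}
\Gamma(\lambda,A)=\frac1{8A}\int\Big(\lambda+\nu-\frac{|\xi|^2}4\Big)_+^2\dd\xi=\frac{\pi(\lambda+\nu)^3}{6A},\qquad M^*(A)=\frac{\Gamma(\nu/2,A)}{\nu/2}=\frac94M_c.
\end{equation}

\subsection{Self-similar solutions}\label{ss}

It remains to exhibit solutions that are not ballistic when $\gamma=\gamma_c$. Solutions of the following separated form appear in Yeung-Yuen \cite{yy} and Guo-Xin \cite{gx}; what matters here is their mass.

Now $\Pi(R)=AR^\gamma-\nu aR^\delta$ does not depend on $\tau$. It decreases on $(0,R_*)$, where $R_*$ is its minimum point. For $R_0\in(0,R_*]$ define $R(\xi)\in(0,R_0]$ by
\[
\int_{R(\xi)}^{R_0}\frac{-\Pi'(r)}r\dd r=\frac{a(1-a)}2|\xi|^2.
\]
The integrand behaves like $r^{\delta-2}$ near zero, so $R$ is defined on all of $\R^d$. It decays like a Gaussian if $\delta=1$, and like $|\xi|^{-2/(1-\delta)}$ if $\delta<1$. It is smooth if $R_0<R_*$, and Lipschitz if $R_0=R_*$. Moreover $\nabla\Pi(R)=a(1-a)R\xi$, so $(R,0)$ solves \eqref{sim}. Hence
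\[
\rho=(1+t)^{-da}R\big((1+t)^{-a}x\big),\qquad u=\frac{ax}{1+t}
\]
solves \eqref{ns}. Since $\delta>\frac d{d+2}$, the functions $R|\xi|^2$, $R^\delta$ and $|\nabla R^{\delta-1/2}|^2$ are integrable. So this is a weak solution satisfying the energy equality, and $\ell(t)=\ell(0)(1+t)^a$. By dominated convergence, its mass is continuous in $R_0$ and tends to zero with $R_0$. Together with Lemma \ref{l23}, this completes the proof of Theorem \ref{th1}.

\section{The shallow water system}

In this section $d=\gamma=2$, $\delta=1$, $a=\frac12$, and the solution is dissipative. Then
\begin{equation}\label{minPi}
\Pi=AR^2-\frac\nu2R\ge\Pi(R_*)=-\frac{\nu^2}{16A}=-\frac{M_c}{8\pi}.
\end{equation}
The profiles of \S\ref{ss} satisfy $\partial_r\Pi(R)=rR/4$, where $r=|\xi|$. Their mass is therefore $-8\pi\Pi(R_0)$, which takes every value in $(0,M_c]$. This proves the last assertion of Theorem \ref{th2}.

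We write $\langle f\rangle_T=\frac1T\int_0^Tf\dd\tau$. By \eqref{sim}, every Lipschitz field $Z(\xi)$ satisfies
\begin{equation}\label{test}
\frac{\mathrm d}{\mathrm d\tau}\int Rw\cdot Z\dd\xi=\int\Big(R\big(w\otimes w-\bS(\nabla w)\big):\nabla Z+\Pi\diver Z+\frac14R\,\xi\cdot Z\Big)\dd\xi.
\end{equation}

\subsection{The asymptotic measure}

Define
\[
\mathcal C=\int\Big(\frac12R\Big|w-\frac\xi2\Big|^2+AR^2\Big)\dd\xi,\qquad \mathcal D=\int R\,\bS(\nabla w):\nabla w\dd\xi.
\]

\begin{lem}\label{l31}
In the sense of distributions,
\begin{equation}\label{pc}
\dot{\mathcal C}+\mathcal C+\mathcal D\le\frac{\nu M}2.
\end{equation}
In particular $\mathcal C\le C$, and $\langle\mathcal D\rangle_T\le C$ for $T\ge1$. There is a measure $\mu$ such that $\mu_t=t^2\rho(t,tV)\dd V$ satisfies $W_2(\mu_t,\mu)\le Ct^{-1/2}$ for $t\ge1$.
\end{lem}

\begin{proof}
In the original variables,
\[
t\,\mathcal C=\int\Big(\frac12\rho|tu-x|^2+At^2\rho^2\Big)\dd x=t^2E-t\ell\ell'+\frac12\ell^2.
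\]
By \eqref{vir}, $(\ell\ell')'=2E-\nu\int\rho\diver u$. The energy inequality then gives
\[
\frac{\mathrm d}{\mathrm dt}(t\,\mathcal C)\le-t^2\int\rho\,\bS(\nabla u):\nabla u\dd x+\nu t\int\rho\diver u\dd x=-\mathcal D+\frac{\nu M}2,
\]
where we used $\nabla_\xi w=t\nabla u-\frac12\mathbb I_2$. This is \eqref{pc}.

The curve $\mu_t$ solves a continuity equation with velocity $t^{-2}(tu-x)|_{x=tV}$. The norm of this velocity in $L^2(\mu_t)$ is at most $t^{-3/2}\sqrt{2\mathcal C}$. The last assertion follows from Lemma \ref{a2}.
\end{proof}

\subsection{The size of the atoms}

We prove the remaining part of Theorem \ref{th2}(1). The identities above hold in every Galilean frame, so we may assume that the atom is at $V=0$. Let $M_0=\mu(\{0\})$.

\textbf{Step 1}: local bounds. By Lemma \ref{l31} there is a coupling $\pi_\tau$ of $R(\tau,\xi)\dd\xi$ and $\mu$ with $\int|\xi-\sqrt t\,V|^2\dd\pi_\tau\le C$. Its restriction to $\{V=0\}$ has mass $M_0$ and second moment at most $C$. For $L,\varepsilon>0$ and large $t$,
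\[
\pi_\tau(|\xi|\le L,\ V\neq0)\le\mu(0<|V|\le\varepsilon)+C(\varepsilon\sqrt t-L)^{-2},
\]
so the left side tends to zero as $\tau\to\infty$. Consequently, with $C$ independent of $L$,
\begin{equation}\label{loc}
\liminf_{\tau\to\infty}\int_{B_L}R\dd\xi\ge M_0-\frac C{L^2},\qquad \limsup_{\tau\to\infty}\int_{B_L}R|\xi|^2\dd\xi\le C.
\end{equation}
Let $f=R|w|^2+R|\xi|^2+R^2+R\,\bS(\nabla w):\nabla w$. By \eqref{loc} and Lemma \ref{l31}, $\limsup_{T\to\infty}\langle\int_{B_L}f\rangle_T\le C$ uniformly in $L$. Let $\Omega_j=B_{2^{j+1}}\setminus B_{2^j}$ for $j\ge0$. Choose $T_k\to\infty$ such that $f_j=\lim_k\langle\int_{\Omega_j}f\rangle_{T_k}$ exists for every $j$. Then $\sum_jf_j\le C$, so $f_j\to0$.

\textbf{Step 2}: the localized virial identity. Let $\chi=\chi_{2^j}$ be the cutoff from the proof of Lemma \ref{l21}, and take $Z=\chi\xi$ in \eqref{test}. The function $\int Rw\cdot Z$ is bounded in $\tau$, and the terms containing $\nabla\chi$ are at most $C\int_{\Omega_j}f$. The remaining viscous term is $-\nu\int\chi R\diver w$. By \eqref{sim},
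\[
\int\chi R\diver w\dd\xi=-\frac{\mathrm d}{\mathrm d\tau}\int\chi R\ln R\dd\xi+\int R\ln R\;w\cdot\nabla\chi\dd\xi.
\]
Here $\int\chi R\ln R$ is bounded in $\tau$. Since $\int_{\Omega_j}R\ln^2R\le C\int_{\Omega_j}(1+R^2)\le C4^j$, the last term is at most $C(\int_{\Omega_j}f)^{1/2}$ in absolute value. Averaging in time and dropping $\chi R|w|^2$, we get
\[
\limsup_{k\to\infty}\Big\langle\int\chi\Big(2AR^2-\nu R+\frac14R|\xi|^2\Big)\dd\xi\Big\rangle_{T_k}\le C\sqrt{f_j},
\]
with $C$ independent of $j$. The integral on the left is at least $\lambda\int\chi R-\Gamma(\lambda,A)$. Using \eqref{loc} and letting $j\to\infty$, we obtain $\lambda M_0\le\Gamma(\lambda,A)$ for all $\lambda>0$. By \eqref{94}, $M_0\le\frac94M_c$.

\subsection{Vanishing of the dissipation}

In the rest of this section we assume that the solution is not ballistic.

\begin{lem}\label{l32}
The functions $\mathcal I$, $\int R|w|^2$ and $\int R^2$ are bounded, and $\langle\mathcal D\rangle_T\to0$ as $T\to\infty$. For every Lipschitz field $Z$,
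\begin{equation}\label{avg}
\lim_{T\to\infty}\Big\langle\int\Big(Rw\otimes w:\nabla Z+\Pi\diver Z+\frac14R\,\xi\cdot Z\Big)\dd\xi\Big\rangle_T=0.
\end{equation}
\end{lem}

\begin{proof}
Since $\ell(t)^2/t^2\to\int|V|^2\dd\mu$, the measure $\mu$ is concentrated at the origin. Lemma \ref{l31} then gives $\mathcal I=tW_2(\mu_t,\mu)^2\le C$. The bound on $\mathcal C$ shows that $\int R|w|^2$ and $\int R^2$ are bounded. Hence so are $\dot{\mathcal I}$ and, by Lemma \ref{a1}, $\mathcal H$.

The right side of \eqref{vir2} equals $2\mathcal C+\frac12\dot{\mathcal I}-\nu M$. Averaging gives $\langle\mathcal C\rangle_T=\frac{\nu M}2+O(T^{-1})$. Inserting this in the average of \eqref{pc}, we find $\langle\mathcal D\rangle_T=O(T^{-1})$. Finally, \eqref{avg} is the average of \eqref{test}, since $\int R|\bS(\nabla w)|\le C\sqrt{M\mathcal D}$.
\end{proof}

To prove Theorem \ref{th2}(2), take $Z=c\,\xi(|\xi|^2+\varepsilon^2)^{-1/2}$ with $c=4/\sqrt\nu$. Then $\nabla Z\ge0$, so the first term in \eqref{avg} is nonnegative. Maximizing $R-\Pi\diver Z-\frac14R\,\xi\cdot Z$ over $R\ge0$ at each point, we obtain
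\[
M\le\int\frac{\big(1-\frac14\xi\cdot Z+\frac\nu2\diver Z\big)_+^2}{4A\diver Z}\dd\xi.
\]
For $\varepsilon\le1$ the integrand is supported in a fixed ball and bounded by $C/|\xi|$. Letting $\varepsilon\to0$ and substituting $|\xi|=\sqrt\nu\,y$, we get
\[
M\le\frac{\pi\nu^2}{8A}\int_0^2(2+y-y^2)^2\dd y=\frac{4\pi\nu^2}{5A}=\frac85M_c.
\]

\subsection{The sharp constant}

Now take $Z=\xi/(|\xi|^2+\varepsilon^2)$. Then
\[
\diver Z=\frac{2\varepsilon^2}{(|\xi|^2+\varepsilon^2)^2}\ge0,\qquad \int\diver Z\dd\xi=2\pi,\qquad w\otimes w:\nabla Z\ge-\frac{2(w\cdot\xi)^2}{(|\xi|^2+\varepsilon^2)^2}.
\]
By \eqref{minPi}, $\int\Pi\diver Z\ge-\frac14M_c$. By the Cauchy-Schwarz inequality, $\int R\,\xi\cdot Z\ge M-\sqrt\pi\,\varepsilon|R|_2$. Hence \eqref{avg} gives $M\le M_c+C\varepsilon$ for all $\varepsilon>0$, and so proves Theorem \ref{th2}(3), once we know that
\begin{equation}\label{goal}
\lim_{T\to\infty}\Big\langle\int\frac{R\,(w\cdot\xi)^2}{(|\xi|^2+\varepsilon^2)^2}\dd\xi\Big\rangle_T=0\qquad\text{for every }\varepsilon>0.
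\end{equation}

\textbf{Case (a).} Let $e=\xi^\perp/|\xi|$. Rotational invariance gives $e\cdot\nabla R=0$ and $e\cdot(e\cdot\nabla)(Rw)=Rw\cdot\xi/|\xi|^2$. By Definition \ref{def1}(2), it follows that $\nabla w:e\otimes e=w\cdot\xi/|\xi|^2$ a.e.\ on $\{R>0\}$. By \eqref{Sprop}, the integral in \eqref{goal} is at most $C\mathcal D$, and Lemma \ref{l32} applies.

\textbf{Case (b).} Now $R$ and $\nabla w$ are bounded, and $R\dd\xi$ is transported by the flow of $w$. Since $\alpha'>0$, we also have $\int R|\nabla w|^2\le C\mathcal D$. Fix $L>0$ and a time $\tau_0\ge L$, outside a null set. Let $Z(\tau,\xi)$ solve
\[
Z_\tau+w\cdot\nabla Z=0,\qquad Z(\tau_0,\cdot)=w(\tau_0,\cdot).
\]
For $|\tau-\tau_0|\le L$ the flow has Lipschitz constant at most $e^{CL}$. Therefore
\[
\int R|Z|^2\dd\xi=\int R|w|^2(\tau_0)\dd\xi\le C,\qquad \int R|\nabla Z|\dd\xi\le C_L\sqrt{\mathcal D(\tau_0)}.
\]
Put $y(\tau)=\int R\,\xi\cdot Z\dd\xi$. By \eqref{sim},
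\[
\dot y=\int Rw\cdot Z\dd\xi,\qquad \ddot y-\frac14y=\int\big(\Pi\,\mathbb I_2-R\,\bS(\nabla w)\big):\nabla Z\dd\xi.
\]
Thus $|y|+|\dot y|\le C$. Since $|\Pi|+R|\bS(\nabla w)|\le CR$, also $|\ddot y-\frac14y|\le C_L\sqrt{\mathcal D(\tau_0)}$. The functions $y_\pm=\dot y\pm\frac12y$ satisfy $\dot y_\pm\mp\frac12y_\pm=\ddot y-\frac14y$. Integrating the equation for $y_+$ over $[\tau_0,\tau_0+L]$, and the one for $y_-$ over $[\tau_0-L,\tau_0]$, we obtain
\[
\int R|w|^2(\tau_0)\dd\xi=\dot y(\tau_0)\le Ce^{-L/2}+C_L\sqrt{\mathcal D(\tau_0)}.
\]
Averaging in $\tau_0$ and then letting $L\to\infty$ shows that $\langle\int R|w|^2\rangle_T\to0$. This implies \eqref{goal}, and Theorem \ref{th2} is proved.

\section{The one-dimensional problem}

\subsection{Reformulation}

We regard all quantities as functions of $(t,s)\in[0,\infty)\times(0,M)$, so that $X_t=u$ and $X_s=1/\rho$. Put $q=\gamma/\delta>1$, $\theta=1-a=\frac\delta{1+\delta}$, and
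\[
\Phi=\int_0^su\dd s',\qquad z=\frac\nu\delta\rho^\delta,\qquad W=\Phi+z,\qquad p=A\rho^\gamma=c_pz^q,\qquad \kappa=\nu\rho^{1+\delta}=c_\kappa z^{1/\theta},
\]
where $c_p=A(\delta/\nu)^q$ and $c_\kappa=\nu(\delta/\nu)^{1/\theta}$. The continuity equation reads $z_t=-\kappa u_s$. Integrating the momentum equation from $-\infty$ to $X(t,s)$, we get
\begin{equation}\label{lag}
\Phi_t=\kappa\Phi_{ss}-p,\qquad W_t=-p,\qquad \Phi(t,0)=\Phi(t,M)=0.
\end{equation}
The equation for $W$ is the one used in \cite[Lemma 3.4]{clz}. The energy equality gives
\begin{equation}\label{en}
\sup_{t\ge0}\int_0^Mu^2\dd s+\int_0^\infty\!\!\int_0^M\kappa u_s^2\dd s\dd t\le C.
\end{equation}

\begin{lem}\label{l41}
The limit $U$ in Theorem \ref{th3} exists. Moreover, $W(t,s)$ decreases to $\int_0^sU\dd s'$ for every $s$.
\end{lem}

\begin{proof}
By \eqref{en}, $\Phi$ is bounded and uniformly H\"older continuous in $s$. Since $\Phi\le W\le W(0,\cdot)$, the functions $z$ and $\int_0^\infty p\dd t$ are bounded, and $W$ decreases to a bounded limit $W_\infty$. By \eqref{en} again, $z_t=-\kappa u_s\in L^2((0,\infty)\times(0,M))$. Thus $\int_0^Mz\dd s$ is uniformly continuous in $t$. It also belongs to $L^q(0,\infty)$, so it tends to zero.

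It follows that $\Phi(t,\cdot)$ converges in $L^1$, hence uniformly, to some $\Phi_\infty$. So $u\rightharpoonup U:=\Phi_\infty'$ in $L^2$. For each $s$, $z(t,s)\to W_\infty(s)-\Phi_\infty(s)$, and this limit vanishes because $\int_0^\infty p\dd t<\infty$. Finally, the increasing functions $X(t,\cdot)/t$ converge to $U$ in distributions. Hence $U$ is nondecreasing and the convergence holds a.e.
\end{proof}

\subsection{Proof of Theorem \ref{th3}(1)}

Assume that $\gamma\le\gamma_c$ and $U\equiv0$. Then $W(t,s)=\int_t^\infty p\dd t'$. Choose $s_*$ with $X(0,s_*)=0$, and define
\[
Y(t,s)=\int_{s_*}^sX(0,s')\dd s'+\int_0^t\Phi(t',s)\dd t'.
\]
The first term is nonnegative. Since $Y_s=X$, the function $Y$ is convex in $s$. Let $J=[\frac M5,\frac{4M}5]$ and $J'=[\frac{2M}5,\frac{3M}5]$.

\textbf{Step 1}: the upper bound. If $X(0,s)=x$, then $\Phi\le W(0,\cdot)$ and the vanishing of the momentum give
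\[
Y(t,s)\le\int_{|x'|\le|x|}\rho_0|x'|\dd x'+t\Big(\frac\nu\delta\rho_0(x)^\delta+\int_{|x'|\ge|x|}\rho_0|u_0|\dd x'\Big).
\]
Since $\rho_0\in L^1$, there are points $x_\pm\in\pm[t^a,2t^a]$ with $\rho_0(x_\pm)=o(t^{-a})$. At these points the right side is $o(t^a)$, by the assumption on $u_0$ and the relation $1-a\delta=a$. The labels of $x_\pm$ tend to the endpoints of $(0,M)$. By convexity, $Y\le o(t^a)$ uniformly on $J$.

\textbf{Step 2}: the lower bound. We have $Y\ge\int_0^t(W-z)\dd t'\ge\int_0^t(t'p-z)\dd t'$. By Young's inequality, $z\le\frac12t'p+c_0(t')^{-1/(q-1)}$, where $c_0$ depends only on $(A,\nu,\gamma,\delta)$. Note that $\frac1{q-1}\ge1-a$, with equality only if $\gamma=\gamma_c$. Put $c_1=c_0/a$ if $\gamma=\gamma_c$, and $c_1=0$ otherwise. Since $z$ is bounded for $t'\le1$, we obtain
\begin{equation}\label{two}
\frac12\int_0^tt'p\dd t'-(c_1+o(1))t^a\le Y\le o(t^a)\qquad\text{on }J.
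\end{equation}

\textbf{Step 3}: conclusion. Fix $c>c_1$. By \eqref{two}, for large $t$ the oscillation of $Y$ on $J$ is at most $ct^a$. Convexity then gives $|X|\le5ct^a/M$ on $J'$. So the mean of $1/\rho=X_s$ over $J'$ is at most $50ct^a/M^2$. By Jensen's inequality, the mean of $p$ over $J'$ is at least $A(50ct^a/M^2)^{-\gamma}$. Since $\gamma\le\gamma_c$ means $1-a\gamma\ge a-1$, averaging \eqref{two} over $J'$ and letting $t\to\infty$ yields
\[
\frac A{2a}\Big(\frac{M^2}{50c}\Big)^\gamma\le c_1.
\]
This is impossible if $\gamma<\gamma_c$. If $\gamma=\gamma_c$, it bounds $M$ in terms of $(\delta,A,\nu)$. Finally, $\liminf_{t\to\infty}M|u(t)|_\infty^2\ge\|U\|_{L^2}^2$ by weak lower semicontinuity. This proves Theorem \ref{th3}(1).

\subsection{Proof of Theorem \ref{th3}(2)}

Let $\gamma\ge\gamma_c$. Then $\theta(q-1)\ge1$ and $q-1-\frac1\delta>0$. Write $T=t+t_0$, and define
\[
\overline W(t)=\big(c_p(q-1)T\big)^{-\frac1{q-1}},\qquad \eta(t)=\Big(\frac{M^2}{4c_\kappa T}\Big)^\theta,\qquad \psi(s)=\omega(s)^\theta,
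\]
where $t_0$ is fixed by $\overline W(0)=\frac\nu\delta\bar\rho^{\,\delta}$. By \eqref{eps}, $\eta(0)=\epsilon\overline W(0)$. Hence $\eta\le\epsilon\overline W$ for all $t\ge0$. Also $0<\psi\le1$ and
\begin{equation}\label{psi}
-\psi''\ge\frac{8\theta}{M^2}\,\omega^{\theta-1}=\frac{8\theta}{M^2}\,\psi^{-\frac1\delta}.
\end{equation}

\textbf{Step 1}: upper barriers. By \eqref{lag}, $\Phi_t<0$ at any interior maximum point of $\Phi(t,\cdot)$. Since $\Phi_0\le0$, it follows that $\Phi\le0$. Hence $z\ge W$ and $W_t\le-c_pW_+^q$. As $\overline W{}'=-c_p\overline W{}^q$ and $W(0,\cdot)\le\overline W(0)$, we obtain $W\le\overline W$.

\textbf{Step 2}: a conditional lower barrier for $W$. Let $K=\frac{2^q}{(q-1)(q\theta-1)}$ and $\underline W=K\overline W{}^{1-q}(\eta\psi)^q$. Choose $\epsilon_0$ so that $K\epsilon_0^{q-1}<1$. Then $\underline W<\eta\psi^q\le\eta\psi$, and
\[
\underline W{}_t=-c_p(2\eta\psi)^q\le-c_p(\underline W+\eta\psi)^q.
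\]
By \eqref{data}, $y=W-\underline W$ is positive at $t=0$. Suppose that
\begin{equation}\label{boot}
\Phi\ge-\eta\psi\qquad\text{on }[0,t_*]\times(0,M).
\end{equation}
Then $W_t\ge-c_p(W+\eta\psi)^q$ there. Hence $y_t\ge-qc_p(y+2\eta)^{q-1}y$ as long as $y>0$, so $y$ remains positive. Moreover,
\[
(y^{1-q})_t\le C_qc_p+\frac{C_q\epsilon^{q-1}}T\,y^{1-q},
\]
where $C_q$ depends only on $q$. We require $C_q\epsilon_0^{q-1}\le\frac12$. Gronwall's inequality then gives, for each compact interval $J\subset(0,M)$,
\begin{equation}\label{low}
W\ge y\ge c_JT^{-\frac1{q-1}}\qquad\text{on }[0,t_*]\times J,
\end{equation}
with $c_J>0$ independent of $t_*$.

\textbf{Step 3}: \eqref{boot} holds for all times. Since $|\Phi|\le|u|_\infty\min\{s,M-s\}$ and $\theta<1$, the quotient $\Phi/(\eta\psi)$ extends continuously by zero to $s=0$ and $s=M$. By \eqref{data} it exceeds $-1$ at $t=0$. Suppose that it first reaches $-1$ at $(t_*,s)$. Then $t_*>0$ and $0<s<M$. At this point $(\Phi+\eta\psi)_t\le0\le(\Phi+\eta\psi)_{ss}$, and \eqref{lag} gives
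\begin{equation}\label{touch}
\kappa\eta(-\psi'')\le p+\frac{\theta\eta\psi}T.
\end{equation}
By Steps 1 and 2, at the same point $\eta\psi\le z=W+\eta\psi\le2\overline W$. The lower bound on $z$, together with \eqref{psi} and $\frac1\theta=1+\frac1\delta$, gives
\[
\frac12\kappa\eta(-\psi'')\ge\frac{4\theta c_\kappa}{M^2}\,\eta^{\frac1\theta}\,\eta\psi=\frac{\theta\eta\psi}T.
\]
The upper bound on $z$ gives, if $\epsilon_0^{1/\delta}2^q\le\theta(q-1)$,
\[
\frac p\kappa=\frac{c_p}{c_\kappa}z^{q-1-\frac1\delta}<\frac{2^q\,\overline W{}^{-\frac1\delta}}{c_\kappa(q-1)T}\le\frac{\theta\eta^{-\frac1\delta}}{c_\kappa T}=\frac{4\theta\eta}{M^2}\le\frac12\eta(-\psi'').
\]
These two inequalities contradict \eqref{touch}. So \eqref{boot} and \eqref{low} hold for all times.

\textbf{Step 4}: asymptotics. Since $|\Phi|\le\eta\to0$, we have $U\equiv0$. Since $z=W-\Phi\le2\overline W$, we have $|\rho|_\infty\le CT^{-1/(\gamma-\delta)}$. If $\gamma>\gamma_c$, then $\theta>\frac1{q-1}$, and \eqref{low} shows that $z/W\to1$ for each $s$. Hence
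\[
(W^{1-q})_t=c_p(q-1)(z/W)^q\to c_p(q-1).
\]
Thus $z/\overline W\to1$, which is \eqref{law}.

It remains to prove that $E\to0$. Multiplying the momentum equation by $u^3$ and using Young's inequality, we get
\[
\frac{\mathrm d}{\mathrm dt}\int\rho u^4\dd x\le C\int\rho^{2\gamma-\delta}u^2\dd x\le CT^{-\frac{2\gamma-\delta-1}{\gamma-\delta}}.
\]
The right side is integrable because $\gamma>1$, so $u$ is bounded in $L^4(0,M)$. On a compact interval $J$, \eqref{low} gives $\kappa\ge cT^{-\frac1{\theta(q-1)}}\ge c'/T$. By \eqref{en}, $\int_Ju_s^2\dd s\to0$ along some sequence of times tending to infinity. Since $u\rightharpoonup0$, also $\int_Ju^2\dd s\to0$ along this sequence. Therefore
\[
\liminf_{t\to\infty}\int_0^Mu^2\dd s\le C\big(M-|J|\big)^{\frac12}.
\]
Here $J$ is arbitrary, the internal energy tends to zero, and $E$ is nonincreasing. Hence $E\to0$, and Theorem \ref{th3} is proved.

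\appendix

\section{Basic lemmas}

\begin{lem}\label{a1}
Let $\rho\ge0$ have mass $M\in(0,\infty)$, and let $\ell^2=\int\rho|x|^2\dd x<\infty$. For $\gamma>1$ and $\frac d{d+2}<\delta\le1$, with constants depending only on $(d,M,\gamma,\delta)$,
\[
\int\rho^\delta\le C\ell^{d(1-\delta)},\qquad \int\rho\ln\rho\ge-dM\ln\ell-C,\qquad \int\rho^\gamma\ge C^{-1}\ell^{-d(\gamma-1)}.
\]
\end{lem}

\begin{proof}
Replacing $\rho$ by $\ell^d\rho(\ell\,\cdot)$, we may assume that $\ell=1$. The first bound is H\"older's inequality with the weight $1+|x|^2$. The second follows from $\rho\ln\rho\ge\rho-\rho|x|^2-e^{-|x|^2}$. The third holds because half of the mass lies in the ball of radius $\sqrt{2/M}$.
\end{proof}

For measures of equal mass, $W_2(\mu,\mu')^2$ denotes the minimum of $\int|V-V'|^2\dd\pi$ over all couplings $\pi$ of $\mu$ and $\mu'$.

\begin{lem}[{\cite[Proposition 7.1.5 and Theorem 8.3.1]{ags}}]\label{a2}
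The measures on $\R^d$ with mass $M$ and finite second moment form a complete metric space under $W_2$. If a narrowly continuous curve $\mu_t$ in this space solves $\partial_t\mu_t+\diver(b\mu_t)=0$, then
\[
W_2(\mu_{t_1},\mu_{t_2})\le\int_{t_1}^{t_2}\|b(t)\|_{L^2(\mu_t)}\dd t.
\]
\end{lem}

\end{document}
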